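# Sharp convergence rates for the Lévy limit of rough Heston models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondi and Forde proved that the integrated variance of a rough Heston model with jumps, with mean reversion and noise of order $1/\varepsilon$, converges in the $M_1$ topology to a time-changed first-passage subordinator. We find the exact order of this convergence for every $H\in(-\frac12,\frac12]$. When the noise has a Brownian part, the $M_1$-Wasserstein distance has order $\varepsilon^{1/(1+H)}$ for $0<H<\frac12$, order $\varepsilon\log(1/\varepsilon)$ for $H=0$, and order $\varepsilon$ otherwise. We also obtain the order of the Prokhorov distance in the continuous rough model, non-asymptotic bounds for all completely monotone kernels, and a limit theorem for the rescaled error.

## 1. Setting and results

### 1.1 The model

Fix $T,\lambda>0$, $\sigma\ge0$ and a measure $\nu$ on $(0,\infty)$ with $\int x^2\nu(dx)<\infty$, where $\sigma$ and $\nu$ are not both zero. Put
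$$\Psi(u)=\lambda u+\tfrac12\sigma^2u^2+\int(e^{-ux}-1+ux)\,\nu(dx)\quad(u\ge0),\qquad \Phi=\Psi^{-1}.$$
Let $Z$ be the spectrally positive Lévy process with $Ee^{-uZ_a}=e^{a\Psi(u)}$, and let $X_x=\inf\{a:Z_a<-x\}$. Then $X$ is a subordinator with $Ee^{-pX_x}=e^{-x\Phi(p)}$, $EX_x=x/\lambda$ and $Z(X_x)=-x$ [S, §46]. We write $\Pi$ for its Lévy measure and $\bar\Pi(a)=\Pi([a,\infty))$.

A *solution* of either equation below is a pair $(A,N)$ on a filtered probability space. The process $A$ is continuous, adapted and nondecreasing, with $A_0=0$. The process $N$ is a local martingale with $N_0=0$, whose continuous part has quadratic variation $\sigma^2A$ and whose jump measure has compensator $\nu(dx)\,dA_t$.

Let $\alpha=H+\frac12\in(0,1]$ and $K_\varepsilon(t)=t^{\alpha-1}/(\varepsilon\Gamma(\alpha))$. The kernel $\kappa_\varepsilon(t)=\varepsilon^{-1}t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha/\varepsilon)$ solves $\kappa_\varepsilon+\lambda K_\varepsilon*\kappa_\varepsilon=K_\varepsilon$. We consider solutions of
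$$A^\varepsilon_t=\int_0^tv_\varepsilon(s)\,ds+(\kappa_\varepsilon*N^\varepsilon)(t).\tag{1}$$
For $0<H<\frac12$ this is the integrated variance of [BF], with forward variance curve $v_\varepsilon$. We use two assumptions.

**(V)** The $v_\varepsilon\ge0$ are continuous and uniformly bounded on $[0,T]$. They converge pointwise on $(0,T]$ to a function $v$ that is continuous and positive on $[0,T]$.

**(G)** For some $\gamma\in[\frac12,1)$, $\Phi(p)\asymp p^\gamma$ on $[1,\infty)$.

If $\sigma>0$, as in [BF], then (G) holds with $\gamma=\frac12$ for every $\nu$. Set
$$g_\varepsilon(t)=\lambda\int_0^tv_\varepsilon,\qquad g(t)=\lambda\int_0^tv,\qquad b_\varepsilon=\sup_{[0,T]}|g_\varepsilon-g|,\qquad U_t=X_{g(t)}.$$
The usual rough Heston model, with initial variance $V_0\ge0$ and long-run mean $\theta>0$, has $v_\varepsilon(t)=\theta+(V_0-\theta)E_\alpha(-\lambda t^\alpha/\varepsilon)$. It satisfies (V) with $b_\varepsilon=O(\varepsilon)$.

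Let $d$ be the $M_1$ metric on $D[0,T]$ [W, §12.3]. Write $\mathcal W$ for the infimum of $E\,d$ over all couplings, and $\mathcal P$ for the Prokhorov distance associated with $d$.

### 1.2 Known results

The fast-reversion limit for $H=\frac12$ is due to Mechkov [Me], McCrickerd [Mc], and Abi Jaber and De Carvalho [AC]. Abi Jaber, Attal and Rosenbaum [AAR] obtained an inverse Gaussian limit as $H\downarrow-\frac12$.

Bondi and Forde [BF, Theorems 3.5 and 3.7] proved that $A^\varepsilon\Rightarrow U$ in $M_1$ for $0<H<\frac12$, allowing jumps. For Brownian noise, Abi Jaber, Attal and Søjmark [AAS] extended this convergence to general kernels and nonlinear clocks, jointly with the driving Brownian motion. Wang, Xu and Zhu [WXZ] obtained multitype inverse Gaussian limits of Hawkes processes.

These convergence theorems are qualitative. To my knowledge, neither a path-space rate nor a lower bound was known for (1).

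### 1.3 New results

**Theorem 1 (sharp Wasserstein rate).** Assume (V) and (G). There are $c,C>0$ such that, for all small $\varepsilon$,
$$c\,r(\varepsilon)\le\mathcal W(A^\varepsilon,U)\le C\,(r(\varepsilon)+b_\varepsilon),\qquad
r(\varepsilon)=\begin{cases}\varepsilon^{1/(\alpha+\gamma)},&1-\gamma<\alpha<1,\\ \varepsilon\log(1/\varepsilon),&\alpha=1-\gamma,\\ \varepsilon,&\alpha<1-\gamma\text{ or }\alpha=1.\end{cases}$$

In particular, in the usual rough Heston model with $\sigma>0$ and $0<H<\frac12$, with or without jumps,
$$\mathcal W(A^\varepsilon,U)\asymp\varepsilon^{1/(1+H)}.$$

**Theorem 2 (sharp Prokhorov rate).** Assume (V), $\nu=0$, $0\le H<\frac12$ and $b_\varepsilon=O(\varepsilon)$. Then
$$\mathcal P(A^\varepsilon,U)\asymp\big(\varepsilon\log(1/\varepsilon)\big)^{2/(3+2H)}.$$

Now let $K\not\equiv0$ be any completely monotone kernel in $L^1_{\rm loc}(\mathbb R_+)$, let $h$ be continuous, and consider
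$$A=K*Y,\qquad Y=h-\lambda A+N.\tag{2}$$
Let $q$ solve $q+\lambda K*q=1$. When $h\ge0$ is nondecreasing, we give $dh$ an atom $h(0)$ at $0$ and set $y(t)=\int_{[0,t]}q(t-s)\,dh(s)$.

**Theorem 3 (general kernels).** Let $h\ge0$ be continuous and nondecreasing, and let $A$ solve (2).

**(a)** There is a coupling in which $A_t\le X_{h(t)}$ for all $t\le T$ and $E|X_{h(t)}-A_t|=y(t)/\lambda$. The Wasserstein distance between $(A_{t_i})_{i\le n}$ and $(X_{h(t_i)})_{i\le n}$ in the $\ell^1$ norm is therefore exactly $\sum_iy(t_i)/\lambda$.

**(b)** We have $0\le q(t)\le(1+\lambda\int_0^tK)^{-1}$ and
$$\mathcal W(A,X\circ h)\le\frac{h(0)+y(T)}\lambda+\int_0^T\min\{1,\,2h(T)\,q(\delta)\,\Phi(1/\delta)\}\,d\delta.$$

**(c)** Suppose $h(0)=0$ and $h>0$ on $(0,T]$. The solutions with kernels $K_n$ converge weakly in $M_1$ to $X\circ h$ if and only if $\int_0^tK_n\to\infty$ for every $t>0$.

For $\alpha<1$ put $\ell(t)=t^{-\alpha}\mathbf 1_{t>0}/\Gamma(1-\alpha)$, so that $K_\varepsilon*\varepsilon\ell=1$. Applying $f\mapsto f+\lambda K_\varepsilon*f$ to (1) gives (2) with $K=K_\varepsilon$ and
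$$h_\varepsilon=g_\varepsilon+\varepsilon\,\ell*v_\varepsilon\quad(\alpha<1),\qquad h_\varepsilon=g_\varepsilon+\varepsilon v_\varepsilon\quad(\alpha=1).$$
Under (G), $h_\varepsilon$ is automatically nondecreasing (Lemma 5). Moreover
$$e_\varepsilon:=\sup_{[0,T]}|h_\varepsilon-g|\le b_\varepsilon+C\varepsilon,\qquad y_\varepsilon=h_\varepsilon-g_\varepsilon=O(\varepsilon).$$
Theorem 3(a) thus gives $E|A^\varepsilon_t-U_t|\le C(\varepsilon+b_\varepsilon)$, without using positivity of $v$. Since the paths are monotone, this already implies the convergence proved in [BF], by [W, Corollary 12.5.1]. It also shows that the slower rates in Theorem 1 do not appear in the finite-dimensional distributions.

The limit $U$ does not depend on $H$. The next theorem shows how $H$ enters at order $\varepsilon$.

**Theorem 4 (the error at order $\varepsilon$).** Assume (V), (G) and $\alpha<1$.

**(a)** For Lipschitz $\phi$ put $\mathcal L\phi(a)=\int(\phi(a+x)-\phi(a))\,\Pi(dx)$. For $t\in(0,T]$,
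$$E\phi(A_t^\varepsilon)=E\phi(X_{g_\varepsilon(t)})-\varepsilon\mu(t)\operatorname{Cov}\big(U_t,\mathcal L\phi(U_t)\big)+o(\varepsilon),\qquad\mu(t)=\frac{(\ell*v)(t)}{\int_0^tv}.$$

**(b)** In the coupling of Theorem 3(a), for every continuous $f$,
$$\frac1\varepsilon\int_0^Tf(t)\big(X_{h_\varepsilon(t)}-A^\varepsilon_t\big)\,dh_\varepsilon(t)\longrightarrow\iint_{0\le s<t\le T}f(t)\,\frac{(t-s)^{-\alpha}}{\Gamma(1-\alpha)}\,dU_s\,dU_t\quad\text{in }L^1.$$

The proofs use two couplings. The first is a time change, in the spirit of [Mc, AAS]; for $H=\frac12$, the comparison with a hitting time goes back to [Mc]. The second uses the branching structure familiar from [FL, PZ] and is related to the collapsing of Hawkes clusters in [WXZ]. The main lower bound comes from a memory effect: a large, fast increase of $A^\varepsilon$ forces a further increase soon afterwards, which $U$ is unlikely to match.

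Throughout, $c,C$ are positive constants that may change from line to line. They do not depend on $\varepsilon$, $\delta$ or $m$.

## 2. Preliminaries

We use two published results.

**Resolvents** [GLS, Chapter 5, Theorems 3.1 and 5.4]. There is a nonnegative locally finite measure $L$ with $L*K=1$. The solution $\rho$ of $\rho+\lambda K*\rho=\lambda K$ is nonnegative, and $\int_0^\infty\rho\le1$.

Hence $q(t)=1-\int_0^t\rho$ is nonnegative and nonincreasing. It follows that $1=q(t)+\lambda(K*q)(t)\ge q(t)(1+\lambda\int_0^tK)$, which is the bound on $q$ in Theorem 3(b).

**Well-posedness** [A, Theorems 2.2, 2.5, 2.8, 2.13 and Example 2.12]. If $h\ge0$ is continuous and nondecreasing, then (2) has a solution, and the law of $A$ on $[0,T]$ is determined by $h|_{[0,T]}$.

In the notation of [A], the input is $G_0=K*h$. It is a locally uniform limit of the admissible inputs $\int_0^\cdot K*h_n'$, where the $h_n$ are smooth and nondecreasing with $h_n(0)=0$.

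**Lemma 1.** Let $x,z\in D[0,T]$ be nondecreasing, and extend them to $\mathbb R$ by their endpoint values. Then $d(x,z)$ is the infimum of the $\delta>0$ such that
$$x(t)\le z(t+\delta)+\delta\quad\text{and}\quad z(t)\le x(t+\delta)+\delta\qquad\text{for all }t\in\mathbb R.\tag{3}$$

*Proof.* Suppose $d(x,z)<\delta$. Every point of either completed graph is at distance less than $\delta$ from the other graph, and corresponding endpoints are within $\delta$. Monotonicity gives (3).

Conversely, assume (3). Parametrize both extended completed graphs by the sum of the two coordinates. Matched points have the form $(t,a)$ and $(t+w,a-w)$, on the graphs of $x$ and $z$ respectively. If $w>\delta$, then $a\le x(t)\le z(t+\delta)+\delta\le a-w+\delta<a$, a contradiction. By symmetry $|w|\le\delta$. Projecting the time coordinate onto $[0,T]$ gives parametric representations at distance at most $\delta$. ∎

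Markov's inequality applied to $1-e^{-X_x/\delta}$ gives
$$P(X_x\ge\delta)\le2x\,\Phi(1/\delta).\tag{4}$$

**Lemma 2.** Under (G), $X$ is strictly increasing and has no drift, and $\bar\Pi(a)>0$ for all $a>0$. For small $\delta$ and all $x\ge0$,
$$P(X_x\ge\delta)\ge c\min\{1,x\delta^{-\gamma}\}.\tag{5}$$

*Proof.* Since $\Phi(p)/p\to0$ and $\Phi(p)\to\infty$, there is no drift and $\Pi$ is infinite. With positive probability, $Z_1>1$ and $Z$ then stays nonnegative for time $a$. This gives $X$ a jump of size at least $a$.

For $a\le1$ we have $\bar\Pi(a)\le2\Phi(1/a)\le Ca^{-\gamma}$. So for $\delta\le\eta\le1$,
$$c\eta^\gamma\delta^{-\gamma}\le\Phi(\eta/\delta)\le\frac\eta\delta\int_0^\delta\bar\Pi(a)\,da+\bar\Pi(\delta)\le C\eta\delta^{-\gamma}+\bar\Pi(\delta).$$
Fixing $\eta$ small gives $\bar\Pi(\delta)\ge c\delta^{-\gamma}$. Finally, $P(X_x\ge\delta)\ge1-e^{-x\bar\Pi(\delta)}$. ∎

## 3. The time-change coupling

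In this section $(A,N)$ solves (2) with $h$ continuous.

**Lemma 3.** On an extension of the probability space, $Z$ can be realized as a Lévy process in a filtration $(\mathcal G_a)$ so that $Z(A_t)=N_t-\lambda A_t$ for $t\le T$. For every stopping time $S\le T$, $A_S$ is a $\mathcal G$-stopping time and $\mathcal F_S\subset\mathcal G_{A_S}$.

*Proof.* For $t>T$, replace $(A_t,N_t)$ by $(A_T+t-T,\,N_T+M_{t-T})$, where $M$ is an independent copy of $(Z_a+\lambda a)_{a\ge0}$. Put
$$\tau_a=\inf\{t:A_t>a\}\le T+a,\qquad\mathcal G_a=\mathcal F_{\tau_a},\qquad Z_a=N_{\tau_a}-\lambda a.$$
Let $Ee^{iuM_a}=e^{a\chi(u)}$. By Itô's formula, $\exp(iuN_t-\chi(u)A_t)$ is a local martingale, and it is bounded on each $[0,\tau_a]$. Optional stopping shows that $Z$ is a $\mathcal G$-Lévy process with the required law.

Since $\langle N\rangle$ is a multiple of $A$, the process $N$ is constant on every interval where $A$ is constant. Hence $N_{\tau(A_t)}=N_t$. The remaining claims follow from $\{A_S\le a\}=\{S\le\tau_a\}$. ∎

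By the strong Markov property, the first-passage process of $Z(A_S+\cdot)-Z(A_S)$ is a copy of $X$ independent of $\mathcal F_S$. We denote it by $X^{[S]}$.

**Lemma 4.** We have $Y\ge0$ and $A_t\le X(\max_{[0,t]}h)$. If $h$ is nondecreasing, then for $t\le T$,
$$X_{h(t)}-A_t=X^{[t]}(Y_t),\qquad EY_t=y(t).\tag{6}$$

*Proof.* Convolving (2) with $L$ gives
$$\int_0^tY_s\,ds=(L*A)(t).\tag{7}$$
The right side is nondecreasing and $Y$ is right-continuous, so $Y\ge0$.

Every $a\le A_t$ equals $A_s$ for some $s\le t$, and then $Z_a=Y_s-h(s)\ge-\max_{[0,t]}h$. This proves the bound on $A_t$. If $h$ is nondecreasing, then at time $A_t$ the process $Z$ has not yet passed below $-h(t)$ and lies exactly $Y_t$ above that level. This is the first identity in (6).

Since $EA_T\le h(T)/\lambda$, the process $N$ is a true martingale on $[0,T]$. Thus $EY+\lambda K*EY=h$, whose solution is $h-\rho*h=y$. ∎

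**Proof of Theorem 3(a).** Take expectations in (6). The coupling is optimal because its cost equals the sum of the differences of the means. ∎

**Lemma 5.** Under (G), if (2) has a solution, then $h$ is nonnegative and nondecreasing.

*Proof.* We have $h(0)=Y_0\ge0$. Let $x=\max_{[0,T]}h$ and $u>0$. The martingale $\exp(-uZ_a-a\Psi(u))$, stopped at $X_x$, is bounded. Let $E_u$ denote expectation under the probability that has its terminal value as density.

Since $A_t\le X_x$, we have $E\exp(-uZ(A_t)-A_t\Psi(u))=1$. We may differentiate in $u$ because $Z(A_t)\ge-x$. This gives
$$h(t)-E_uY_t=\Psi'(u)\,E_uA_t.$$
The right side is nondecreasing in $t$, and the left side is at most $x$. By (7),
$$\int_0^TE_uY_t\,dt\le L([0,T])\,\frac{x}{\Psi'(u)},$$
which tends to $0$ as $u\to\infty$, by (G). So the continuous function $h$ is an $L^1(0,T)$-limit of nondecreasing functions. Hence it is nondecreasing on $[0,T]$, and $T$ is arbitrary. ∎

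For model (1) with $\alpha<1$, define $R^\varepsilon_t=\int\ell(t-s)\,dA^\varepsilon_s$ and $\Lambda(\delta)=\int_0^\delta\ell=\Lambda(1)\delta^{1-\alpha}$. Almost surely,
$$Y^\varepsilon_t=\varepsilon R_t^\varepsilon\ \text{ for a.e. }t,\qquad Y^\varepsilon_t\ge Y^\varepsilon_{t-}\ge\varepsilon R^\varepsilon_t\ \text{ for all }t\in(0,T].\tag{8}$$
The equality follows from (7) and Tonelli's theorem. The inequalities follow from the absence of negative jumps and from Fatou's lemma, applied along times increasing to $t$ at which the equality holds. We also note that
$$\int_I\ell\le\Lambda(\delta)\quad\text{for every interval }I\text{ of length }\delta.\tag{9}$$

## 4. The branching coupling and the upper bounds

Let $h\ge0$ be nondecreasing. Fix $n$ and put $\eta=T/n$ and $t_k=k\eta$. Split $h$ into blocks:
$$h_1(t)=h(t\wedge t_1),\qquad h_k(t)=h(t\wedge t_k)-h(t\wedge t_{k-1})\quad(2\le k\le n),\qquad x_k=h_k(T).$$
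Take independent solutions $(A^k,N^k)$ of (2) with inputs $h_k$. Each comes with its own $Y^k$ and $X^k$ from Section 3. Set
$$A=\sum_kA^k,\qquad\tilde U_t=\sum_kX^k(h_k(t)).$$
Equation (2) is linear, and the characteristics of the independent $N^k$ add. So on $[0,T]$, $A$ has the law of the solution with input $h$. The process $\tilde U$ has the law of $X\circ h$, and $A\le\tilde U$.

The mass that is delayed by more than $\delta$ is
$$D(\delta)=\sum_{k:\,t_k+\delta\le T}\big(X^k(x_k)-A^k(t_k+\delta)\big).$$
Since $dh_k$ is carried by $[0,t_k]$, we have $EY^k(t_k+\delta)\le x_kq(\delta)$. By (6) and independence, $D(\delta)$ has the law of $X$ evaluated at the independent time $\sum_{k:\,t_k+\delta\le T}Y^k(t_k+\delta)$. With (4), this gives
$$ED(\delta)\le h(T)q(\delta)/\lambda,\qquad P(D(\delta)>\delta)\le2h(T)\,q(\delta)\,\Phi(1/\delta).\tag{10}$$

**Proof of Theorem 3(b).** Suppose $D(\delta)\le\delta$, and put $w=\max\{\delta+\eta,\ \tilde U_0,\ \tilde U_T-A_T\}$. We claim that $\tilde U_t\le A_{t+w}+w$ for all $t$.

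This is clear if $t<0$ or $t+w\ge T$. Otherwise $t\in[t_{j-1},t_j)$ for some $j$ with $t_j+\delta\le t+w<T$. Then
$$\tilde U_t\le\sum_{k\le j}X^k(x_k)\le\sum_{k\le j}A^k(t_k+\delta)+D(\delta)\le A_{t+w}+w.$$
Since $A\le\tilde U$, Lemma 1 gives $d(A,\tilde U)\le w$.

Let $\delta^*=\inf\{\delta>0:D(\delta)\le\delta\}$. Then $\delta^*\le T$ and $P(\delta^*>\delta)\le P(D(\delta)>\delta)$. Therefore
$$E\,d(A,\tilde U)\le\eta+\frac{h(0)+y(T)}\lambda+\int_0^TP(D(\delta)>\delta)\,d\delta.\tag{11}$$
Apply (10) and let $n\to\infty$. ∎

**Proof of Theorem 3(c).** Sufficiency follows from (b) and dominated convergence.

Conversely, weak convergence and Fatou's lemma give $\liminf EA^n_t\ge h(t)/\lambda$. Hence $y_n=h-\lambda EA^n\ge0$ tends to $0$ pointwise and boundedly. By (2),
$$\int_0^tEA^n_s\,ds\le\Big(\int_0^tK_n\Big)\Big(\int_0^ty_n\Big).$$
The left side has a positive limit for $t\in(0,T]$, so $\int_0^tK_n\to\infty$. ∎

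**Upper bound in Theorem 1.** We first show that $\mathcal W(A^\varepsilon,X\circ h_\varepsilon)\le Cr(\varepsilon)$.

Let $\alpha<1$. Then $q(\delta)\le C\varepsilon\delta^{-\alpha}$, and Theorem 3(b) gives
$$\mathcal W(A^\varepsilon,X\circ h_\varepsilon)\le C\varepsilon+\int_0^T\min\{1,C\varepsilon\delta^{-\alpha-\gamma}\}\,d\delta\le Cr(\varepsilon).$$

Let $\alpha=1$. Then $dA^k=\varepsilon^{-1}Y^kdt$, and $h_k$ is constant after $t_k$. Let $u$ solve $u'=-\Psi(u)$ with $u(0)=p$. By Itô's formula, $s\mapsto\exp(-u(z-s)Y^k(t_k+\varepsilon s))$ is a bounded martingale on $[0,z]$. Thus
$$E\big[1-e^{-pY^k(t_k+\varepsilon z)}\big]\le u(z)\,x_k.$$
By (G), $\int^\infty du/\Psi(u)<\infty$, so $u(1)$ is bounded uniformly in $p$. Since $\Psi(u)\ge\lambda u$, we get $u(z)\le Ce^{-\lambda z}$ for $z\ge1$. Let $p\to\infty$ and sum over $k$. This gives $P(D(\delta)>0)\le Ce^{-\lambda\delta/\varepsilon}$ for $\delta\ge\varepsilon$, and (11) yields the bound $C\varepsilon$.

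It remains to replace $h_\varepsilon$ by $g$. Let $g_*=\min_{[0,T]}g'>0$. The paths $X\circ h_\varepsilon$ and $X\circ g$ satisfy (3) with
$$\delta=\max\{e_\varepsilon/g_*,\ X_{h_\varepsilon(0)},\ |X_{h_\varepsilon(T)}-X_{g(T)}|\}.$$
The expectation of this quantity is at most $Ce_\varepsilon\le C(b_\varepsilon+\varepsilon)$. ∎

## 5. Proof of Theorem 4

It suffices to prove each claim along a subsequence of an arbitrary sequence $\varepsilon\to0$. By conditioning on $Z$, realize all the pairs $(Z,A^\varepsilon)$ of Lemma 3 on one space with a common $Z$.

We know that $A^\varepsilon_t\to U_t$ in $L^1$ for each $t$. Pass to a subsequence along which this convergence holds almost surely on a countable dense set containing $T$. Then $dA^\varepsilon\to dU$ weakly on $[0,T]$.

Put $R_t=\int\ell(t-s)\,dU_s$, so that $ER_t=(\ell*v)(t)$. The function $\ell$ is an increasing limit of bounded Lipschitz functions on $\mathbb R$. Hence, almost surely,
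$$\liminf R^\varepsilon_{t_\varepsilon}\ge R_t\qquad\text{whenever }t_\varepsilon\to t\text{ in }[0,T].\tag{12}$$
By (V) and Hölder's inequality, $\ell*v_\varepsilon\to\ell*v$ uniformly.

We use Scheffé's lemma in the following form. If $F_\varepsilon,F\ge0$, $\liminf F_\varepsilon\ge F$ almost surely, and $EF_\varepsilon\to EF<\infty$, then $F_\varepsilon\to F$ in $L^1$.

**(a)** We have $EY^\varepsilon_t/\varepsilon=(\ell*v_\varepsilon)(t)\to ER_t$. By (8), (12) and Scheffé's lemma, $Y_t^\varepsilon/\varepsilon\to R_t$ in $L^1$.

The function $\mathcal L\phi$ is bounded and continuous. Dynkin's formula gives
$$E\phi(a+X_x)-\phi(a)=xJ(a,x),\qquad J(a,x)=\int_0^1E\,\mathcal L\phi(a+X_{sx})\,ds.$$
Here $J$ is bounded and continuous, and $J(\cdot,0)=\mathcal L\phi$. By (6),
$$E\phi(X_{h_\varepsilon(t)})-E\phi(A^\varepsilon_t)=E\big[Y^\varepsilon_tJ(A^\varepsilon_t,Y^\varepsilon_t)\big]=\varepsilon E[R_t\,\mathcal L\phi(U_t)]+o(\varepsilon).$$
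Similarly,
$$E\phi(X_{h_\varepsilon(t)})-E\phi(X_{g_\varepsilon(t)})=y_\varepsilon(t)\,EJ(X_{g_\varepsilon(t)},y_\varepsilon(t))=\varepsilon\,ER_t\,E\mathcal L\phi(U_t)+o(\varepsilon).$$
Exchangeability of the increments of $X$ gives $E[U_s\mid U_t]=U_t\,g(s)/g(t)$ for $s\le t$. Therefore $E[R_t\mid U_t]=\mu(t)U_t$. Subtracting the two expansions proves (a).

**(b)** We may assume $f\ge0$. Denote the left side by $F_\varepsilon$. The proposed limit is $F=\int_0^TfR\,dU$. Since $R$ is predictable, the compensation formula gives
$$EF_\varepsilon=\frac1\lambda\int_0^Tf\,(\ell*v_\varepsilon)\,dh_\varepsilon\longrightarrow\frac1\lambda\int_0^Tf\,(\ell*v)\,dg=EF.$$

Fix a jump time $u\in(0,T)$ of $U$. Let $a=U_{u-}$, and let $s_\varepsilon$ be the first time $A^\varepsilon$ reaches $a$. Since $U$ is strictly increasing, $s_\varepsilon\to u$. As $x\uparrow g(u)$, $X_x$ increases strictly to $a$, so $Z_{a-}=-g(u)$. By (8),
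$$h_\varepsilon(s_\varepsilon)-g(u)=Y^\varepsilon_{s_\varepsilon-}\ge\varepsilon R^\varepsilon_{s_\varepsilon}.$$

The interval $\{t\le s_\varepsilon:h_\varepsilon(t)\ge g(u)\}$ therefore has $dh_\varepsilon$-measure at least $\varepsilon R^\varepsilon_{s_\varepsilon}$. Its endpoints tend to $u$, and on it $X_{h_\varepsilon(t)}-A^\varepsilon_t\ge\Delta U_u$. For finitely many distinct jump times, these intervals are eventually disjoint. By (12),
$$\liminf F_\varepsilon\ge\sum_uf(u)R_u\,\Delta U_u=F,$$
where the equality holds because $X$ has no drift. Scheffé's lemma completes the proof. ∎

## 6. The lower bound in Theorem 1

### 6.1 The bound $c\varepsilon$

Let $\alpha<1$. Apply Theorem 4(a) to $\phi(a)=e^{-pa}$, for which $\mathcal L\phi=-\Phi(p)\phi$. This gives
$$\frac1{\Phi(p)}\log\frac{Ee^{-pA_T^\varepsilon}}{Ee^{-pU_T}}=g(T)-g_\varepsilon(T)+\varepsilon\mu(T)g(T)\Big(\Phi'(p)-\frac1\lambda\Big)+o(\varepsilon).$$
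Since $|A^\varepsilon_T-U_T|\le d(A^\varepsilon,U)$, the left side is at most $C\,\mathcal W(A^\varepsilon,U)$ in absolute value for $p=1,2$. Subtract the identities for these two values of $p$. As $\Phi'(1)>\Phi'(2)$, we obtain $\mathcal W(A^\varepsilon,U)\ge c\varepsilon$.

Let $\alpha=1$, and let $p_0>0$ be the probability that $U$ has a jump of size at least $1$. The derivative of $A^\varepsilon$ is $Y^\varepsilon/\varepsilon\le(h_\varepsilon(T)+\sup Z)/\varepsilon$, and $\sup Z<\infty$. So for some $M$ independent of $\varepsilon$, the path $A^\varepsilon$ is $(M/\varepsilon)$-Lipschitz with probability at least $1-p_0/2$.

In any coupling, both events occur with probability at least $p_0/2$. When they do, (3) forces $1\le3M\delta/\varepsilon+2\delta$, so $d(A^\varepsilon,U)\ge c\varepsilon$.

### 6.2 The memory effect

**Proposition 6.** Assume (V), (G) and $\alpha<1$. For all small $\varepsilon$ and $\delta$, all $m\ge1$, and every coupling of $A^\varepsilon$ and $U$,
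$$P\big(d(A^\varepsilon,U)\ge\tfrac\delta4\big)\ge\big(c\bar\Pi(m+1)-C\varepsilon\delta^{-\alpha}\big)\min\{1,m\varepsilon\delta^{-\alpha-\gamma}\}-C\delta^{-\gamma}P\big(X_{C\delta}\ge m-\tfrac12\big).\tag{13}$$

*Proof.* Write $A=A^\varepsilon$, and take $\delta\le\min\{1,T/12\}$. Let $B$ be the event that $A_t-A_{t-\delta}\ge m$ for some $t\in[\delta,T-3\delta]$. Let $B'$ be the event that some such $t$ also satisfies $A_{t+3\delta}-A_{t+\delta}\ge\delta$. The probabilities of $B$ and $B'$ depend only on the law of $A$.

*Step 1: a large increment occurs.* Use the coupling of Section 4 with $\eta\le\delta/2$. With probability at least $c\bar\Pi(m+1)$, the process $\tilde U$ has a jump of size at least $m+1$ in $[T/3,2T/3]$. The block $k\ge2$ containing this jump has $X^k(x_k)\ge m+1$ and $A^k(t_{k-1})=0$. For $t=t_k+\delta/2$ we get
$$A_t-A_{t-\delta}\ge A^k(t_k+\delta/2)\ge m+1-D(\delta/2).$$
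By (10) and Markov's inequality,
$$P(B)\ge c\bar\Pi(m+1)-C\varepsilon\delta^{-\alpha}.\tag{14}$$

*Step 2: it forces a second increment.* Now use the coupling of Section 3. Let
$$S_0=\inf\{t\ge\delta:A_t-A_{t-\delta}\ge m\},\qquad S=(S_0+\delta)\wedge T.$$
Then $B\in\mathcal F_S$. On $B$ we have $S+2\delta\le T$ and $A_S-A_{S-2\delta}\ge m$.

Put $\zeta=(\ell(2)-\ell(3))/3>0$ and $x=\zeta m\varepsilon\delta^{-\alpha}$. Let $s\in[S+\delta,S+2\delta]$. The difference $\ell(S-u)-\ell(s-u)$ is nonnegative for $u<S$. By convexity, it is at least $\ell(2\delta)-\ell(3\delta)=3\zeta\delta^{-\alpha}$ for $u\in[S-2\delta,S)$. Using (8) and the monotonicity of $h_\varepsilon$, we obtain on $B$, for almost every such $s$,
$$Z(A_s)-Z(A_S)\le Y_s-Y_S\le-3x+\varepsilon\int_S^s\ell(s-u)\,dA_u.$$

Suppose that $A_{S+2\delta}-A_S<\delta$. By (9), the average of the last term over $s\in[S+\delta,S+2\delta]$ is at most $\varepsilon\Lambda(\delta)$. This is at most $x$ once $\delta\le\zeta/\Lambda(1)$. So $Z(A_s)-Z(A_S)\le-2x$ for some $s\le S+2\delta$, and therefore $X^{[S]}_x<\delta$.

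We have shown that $B\cap\{X_x^{[S]}\ge\delta\}\subset B'$. Independence and (5) give
$$P(B')\ge c\,P(B)\min\{1,m\varepsilon\delta^{-\alpha-\gamma}\}.\tag{15}$$

*Step 3: the limit rarely has two such increments.* In an arbitrary coupling, suppose that $B'$ occurs at time $t$ and that $d(A,U)<\delta/4$. Choose a multiple $s$ of $\delta/2$ in $[t+\delta/4,t+3\delta/4]$. By Lemma 1,
$$U_s-U_{s-2\delta}\ge m-\delta/2,\qquad U_{s+3\delta}-U_s\ge\delta/2.$$
For fixed $s$ these increments are independent, and there are at most $2T/\delta$ possible values of $s$. Since $g$ is Lipschitz, (4) gives
$$P\big(B',\ d(A,U)<\tfrac\delta4\big)\le\frac{2T}\delta\,P\big(X_{C\delta}\ge m-\tfrac12\big)\,C\delta^{1-\gamma}.$$
Together with (14) and (15), this proves (13). ∎

**End of the proof of Theorem 1.** By Section 6.1, only the case $1-\gamma\le\alpha<1$ remains. Take $m=1$ in (13), and let
$$\delta_-:=\varepsilon^{1/(\alpha+\gamma)}\le\delta\le\delta_+:=c_0\,\varepsilon^{1/(1+\alpha)}.$$
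Since $\gamma<1$, the ratio $\delta_+/\delta_-$ grows like a positive power of $1/\varepsilon$.

In this range $\varepsilon\delta^{-\alpha}\le\delta_-^\gamma\to0$, and $P(X_{C\delta}\ge\frac12)\le C\delta$. If $c_0$ is small enough, every coupling therefore satisfies
$$P\big(d(A^\varepsilon,U)\ge\delta/4\big)\ge c\varepsilon\delta^{-\alpha-\gamma}-C\delta^{1-\gamma}\ge\tfrac c2\,\varepsilon\delta^{-\alpha-\gamma}.$$
Integrating over $\delta$ gives
$$\mathcal W(A^\varepsilon,U)\ge c\varepsilon\int_{\delta_-}^{\delta_+}\delta^{-\alpha-\gamma}\,d\delta\ge c\,r(\varepsilon).\qquad∎$$

## 7. Proof of Theorem 2

Here $\gamma=\frac12$, $\alpha\in[\frac12,1)$ and $e_\varepsilon=O(\varepsilon)$. The claimed exponent is $1/(1+\alpha)$.

Put $\beta=\lambda^2/(2\sigma^2)$. The measure $\Pi$ has density $\pi(a)=e^{-\beta a}/(\sigma\sqrt{2\pi a^3})$, and $X_x$ has the inverse Gaussian density $x\,e^{\lambda x/\sigma^2-x^2/(2\sigma^2a)}\,\pi(a)$. Hence, for bounded $x$ and $a\ge\frac12$,
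$$P(X_x\ge a)\le Cx\,\bar\Pi(a),\qquad\bar\Pi(a)\asymp a^{-3/2}e^{-\beta a}.\tag{16}$$

**Lower bound.** Take $m=\log(1/\varepsilon)/(16\beta)$ and $\delta=(c_0m\varepsilon)^{1/(1+\alpha)}$. For small $\varepsilon$,
$$\bar\Pi(m+1)\ge\varepsilon^{1/8},\qquad m\varepsilon\delta^{-\alpha}=\delta/c_0,\qquad\delta=o(\varepsilon^{1/2}).$$
Fix $c_0$ small. By (13) and (16), every coupling satisfies
$$P\big(d(A^\varepsilon,U)\ge\delta/4\big)\ge\bar\Pi(m+1)\,\delta^{1/2}\,(c/c_0-C)\ge\varepsilon^{1/8}\delta^{1/2}>\delta.$$
Strassen's theorem gives $\mathcal P(A^\varepsilon,U)\ge\delta/4$.

**Upper bound.** Use the coupling of Section 3, and let $\delta=(C_0\varepsilon\log(1/\varepsilon))^{1/(1+\alpha)}$. Then $e_\varepsilon\le g_*\delta/4$ for small $\varepsilon$. Define
$$\Omega_0=\big\{|A^\varepsilon_T-U_T|\le\delta,\ A^\varepsilon_T\le\beta^{-1}\log(1/\varepsilon)\big\}.$$
By (4), (6) and (16), $P(\Omega_0^c)\le C\varepsilon\delta^{-1/2}$. This is $o(\delta)$, because $\delta^{3/2}\ge\delta^{1+\alpha}=C_0\varepsilon\log(1/\varepsilon)$.

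We check (3) on $\Omega_0$. For $t<0$ it holds because both paths start at $0$. For $t+\delta\ge T$ it follows from $|A^\varepsilon_T-U_T|\le\delta$.

Now let $0\le t<T-\delta$. First, $A_t^\varepsilon\le X_{h_\varepsilon(t)}\le U_{t+\delta}$. Second, suppose that $A^\varepsilon_{t+\delta}<U_t$. Then $Z(A^\varepsilon_s)\ge-g(t)$ for $s\in[t,t+\delta]$, so $Y^\varepsilon_s\ge g_*(s-t)-e_\varepsilon$ there. By (8) and (9),
$$\frac{g_*\delta^2}4\le\int_t^{t+\delta}Y^\varepsilon_s\,ds\le\varepsilon\Lambda(\delta)A^\varepsilon_T\le\frac{\Lambda(1)}{\beta C_0}\,\delta^2.$$
This is false when $C_0$ is large. Hence $U_t\le A^\varepsilon_{t+\delta}$.

Thus $d(A^\varepsilon,U)\le\delta$ on $\Omega_0$, and $\mathcal P(A^\varepsilon,U)\le\delta$ for small $\varepsilon$. ∎
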